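\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\He}{\mathrm{He}}
\newcommand{\TV}{d_{TV}}
\newcommand{\NI}{\mathrm{NI}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\one}{\mathbf{1}}

\title{Locally differentially private estimation of R\'enyi entropies:\\ interaction is worth exactly one moment}
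\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the number of users needed to estimate the R\'enyi entropy of any integer order $m\geq2$ of a distribution on $K$ symbols under $\al$-local differential privacy, $\al\leq1$. For a small constant accuracy, it is $K^{2-1/m}/\al^2$ for non-interactive mechanisms and $K^{2-1/(m-1)}/\al^2$ for interactive ones. The dependence on the accuracy is also sharp. The faster rate is attained in one round with a shared random seed, and no fully interactive mechanism improves on it. Non-integer orders larger than one require $K^{2-o(1)}/\al^2$ users. We also show that the same exponents govern every continuous symmetric functional of distributions with probabilities $O(1/K)$. Indeed, $K^\beta/\al^2$ users, $\beta<2$, reveal finitely many power sums and nothing else, and interaction adds exactly one power sum to the list. The main tool is a sharp bound on the distance between privatized mixtures, valid under full interaction. Its proof adds Poisson side information which makes the likelihood of any private mechanism exactly Gaussian in shape.
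\end{abstract}

\section{Introduction}

The R\'enyi entropies are among the standard measures of the randomness of a discrete distribution $p=(p_1,\ldots,p_K)$. They are defined through the power sums by
\[
H_\ga(p)=\frac{\log F_\ga(p)}{1-\ga},\qquad F_\ga(p)=\sum_{k=1}^Kp_k^\ga .
\]
Integer orders have a special place. The number $F_m$ is the probability that $m$ independent draws coincide, and every symmetric polynomial in $p$ is a polynomial in $F_1,F_2,\ldots$

Butucea and Issartel \cite{BI} initiated the study of $F_\ga$ for general $\ga$ under local differential privacy (LDP). They pointed to three further problems: estimating R\'enyi entropies, finding a private version of the method of two fuzzy hypotheses, and deciding when interaction helps. This paper addresses the three problems together.

Additive error bounds for $F_\ga$ do not settle the first problem. For $\ga>1$ the power sum can be as small as $K^{1-\ga}$, and estimating $H_\ga$ means estimating $F_\ga$ with a small \emph{relative} error. For $\ga\geq2$ the additive problem has a parametric rate \cite{BI}, whereas the relative one needs polynomially many users in $K$.

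\subsection{Moment Approach}

Without privacy, $H_m$ is estimated by counting $m$-fold collisions. This takes $K^{1-1/m}$ observations, which is optimal, while non-integer orders $\ga>1$ take $K^{1-o(1)}$ observations \cite{AOST}. More generally, a sample of sublinear size tells little about symmetric properties beyond the first few power sums \cite{RRSS,Val}.

Such lower bounds compare two product priors with matching moments. After Poissonization, the counts of the $K$ symbols are independent, so the comparison becomes one-dimensional. Under LDP this reduction is lost, since one private message may depend on all coordinates of $p$, in a way chosen from earlier messages.

\subsection{Differential Privacy}

In the local model, each of $n$ users holds one observation and publishes only randomized messages. A privacy mechanism (PM) is \emph{non-interactive} (NI) if the users randomize independently, and \emph{public-coin} (PC) if they also share a random seed. It is \emph{sequentially interactive} (SI) if each user speaks once, after seeing the earlier messages. It is \emph{fully interactive} (FI) if users may speak any number of times within their total privacy budget $\al$. For some problems, the FI class is exponentially more efficient than the SI class \cite{JMR}.

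\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, gives the sample complexity of $H_m$ for each integer $m\geq2$ and each of the four classes. It is sharp jointly in $K$, $\al$ and the accuracy. Table~\ref{tab} displays it for constant accuracy. Interactive estimation of $H_{m+1}$ costs the same as non-interactive estimation of $H_m$, and the whole gain comes from the shared seed.

\begin{table}[h]
\centering
\caption{Sample complexity for a small constant accuracy. The last two columns are proved here and are to be multiplied by $\al^{-2}$.}\label{tab}
\smallskip
\begin{tabular}{lccc}
\toprule
 & No privacy \cite{AOST} & NI & PC, SI and FI\\
\midrule
$H_2$ & $K^{1/2}$ & $K^{3/2}$ & $K$\\
$H_3$ & $K^{2/3}$ & $K^{5/3}$ & $K^{3/2}$\\
$H_m$, integer $m\geq2$ & $K^{1-1/m}$ & $K^{2-1/m}$ & $K^{2-1/(m-1)}$\\
$H_\ga$, non-integer $\ga>1$ & $K^{1-o(1)}$ & $K^{2-o(1)}$ & $K^{2-o(1)}$\\
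\bottomrule
\end{tabular}
\end{table}

The second result, Theorem~\ref{thm:mix}, is the tool behind the interactive lower bound. It controls the total variation distance between the laws of an FI transcript under two product priors, and it is sharp for each fixed number of matching moments.

The third result, Theorem~\ref{thm:stair}, treats all continuous symmetric functionals of distributions with probabilities $O(1/K)$. As a function of $\log(n\al^2)/\log K$, the limiting minimax error is a step function. We find the location and the exact height of each step, for all four classes.

\subsection{Related Literature}

\textit{Functionals under LDP.} The closest work is that of Issartel \cite{Iss}, who closes the polynomial gaps for additive estimation of power sums and Shannon entropy by NI mechanisms. His mixture bound asks for about $\log K$ matching moments when all coordinates are perturbed. It therefore does not apply to a polynomial of fixed degree, for which he proves a separate two-point bound. Interactive mechanisms are not considered there.

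The order $m=2$ was studied in \cite{BH,BS}. Busa-Fekete and Syed \cite{BS} obtain relative error $\ep$ from $O(K/(\al\ep)^2)$ users, with a shared seed and approximate LDP. The exponents $3/2$ and $1$ are also those of private uniformity testing \cite{ACFST,AJM,BB}. For $m\geq3$ we know of no earlier upper bound below the $K^2/\al^2$ of the plug-in estimator, and of no earlier sharp lower bound in any of the four classes.

\textit{Methods.} Our public-coin estimator is a private version of Ganguly's sketch with random roots of unity \cite{Gan}. The exponent $1-1/(m-1)$ of that sketch is not optimal for data streams \cite{IW}, but its private counterpart turns out to be optimal. Adding latent variables to make a likelihood Gaussian is a familiar device in Bayesian computation \cite{PSW}; we use a new such augmentation to prove a lower bound. For NI mechanisms, we follow \cite{ACT} in hiding a perturbation in a subspace that carries little information. The Poincar\'e inequality is used there as in the construction of Stein kernels in \cite{CFP}.

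\section{Estimators and results}

The observations $x_1,\ldots,x_n$ are i.i.d.\ with law $p\in\Pcal_K$, the set of distributions on $[K]$, $K\geq2$. Throughout, $\al\in(0,1]$ and
\[
N=n\al^2,\qquad \eta=\sqrt N/K .
\]
The number $\eta$ is the signal-to-noise ratio of a probability of size $1/K$.

Notation: constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, never depend on $K$, $n$, $\al$ or the PM. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $A^{\circ j}$ for the entrywise power of a matrix.

\subsection{LDP setup}

Let $z$ be the transcript of all messages and public coins. We call a PM an $\al$-LDP FI mechanism if, given $x_1,\ldots,x_n$, the transcript has a density of the form
\begin{equation}\label{eq:FI}
\prod_{i=1}^nq_i(z,x_i),\qquad\text{with }\ q_i(z,x)\leq e^\al q_i(z,x')\ \text{ for all } i,z,x,x',
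\end{equation}
with respect to a fixed measure. Any interactive exchange has this product form, by grouping the factors according to their author. The inequality says that the transcript is $\al$-differentially private for each user.

The PM is SI if $z=(z_1,\ldots,z_n)$ and each $z_i$ is drawn from an $\al$-LDP channel $Q_i(\cdot\,|\,x_i,z_1,\ldots,z_{i-1})$. It is NI if $Q_i$ depends on $x_i$ only. It is PC if it is NI conditionally on a public seed independent of the data. Since the first user may publish the seed, $\NI\subset\PC\subset\SI\subset\FI$.

For a class $\Mcal$ and a functional $\Phi$, let $n_\Mcal(\Phi,\ep)$ be the least $n$ for which some PM in $\Mcal$ and some estimator satisfy $\mathbb P_p(|\hat\Phi-\Phi(p)|\leq\ep)\geq2/3$ for every $p$ in the model. The model is $\Pcal_K$ unless stated otherwise.

\subsection{Non-interactive and public-coin privacy mechanisms}

Fix an integer $m\geq2$, a map $h:[K]\to[B]$, and complex numbers $\omega_1,\ldots,\omega_K$ of modulus one. User $i$ publishes
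\begin{equation}\label{eq:PM}
z_{ib}=\omega_{x_i}\one_{\{h(x_i)=b\}}+\frac3\al\,(w_{ib}+\mathrm i\,w'_{ib}),\qquad b=1,\ldots,B,
\end{equation}
where the $w_{ib},w'_{ib}$ are independent standard Laplace variables. As a vector of $\R^{2B}$, the first term has $\ell_1$-sensitivity at most $2\sqrt2<3$, so the channel is $\al$-LDP. We use two choices.
\begin{itemize}
\item $Q^{(\NI)}$: $B=K$, $h$ is the identity and $\omega_k=1$. This is essentially the Laplace PM of \cite{BI}.
\item $Q^{(\PC)}$: $B=\lceil N/K\rceil$, the $h(k)$ are uniform on $[B]$, and the $\omega_k$ are uniform $m$-th roots of unity. All these variables are independent, and they form the public seed.
\end{itemize}

\subsection{Product estimator}

Assume that $m$ divides $n$, and split the users into $m$ equal groups. Let $\hat z_b^{(s)}$ be the average of the $z_{ib}$ in group $s$, and set
\[
\hat F_m=\mathrm{Re}\sum_{b=1}^B\prod_{s=1}^m\hat z^{(s)}_b,\qquad \hat H_m=\frac{\log(\hat F_m\vee K^{1-m})}{1-m}.
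\]

\begin{thm}\label{thm:up}
Let $N\geq K^{2-2/m}$. For every $p\in\Pcal_K$, with constants depending only on $m$,
\[
\E\Big[\Big(\frac{\hat F_m}{F_m}-1\Big)^2\Big]\lesssim\frac{K^{2-2/m}}N+
\begin{cases}K^{2m-1}/N^m&\text{under }Q^{(\NI)},\\[2pt] K^{2m-3}/N^{m-1}&\text{under }Q^{(\PC)}.\end{cases}
\]
\end{thm}

\subsection{Optimality of the Results}

Each of the two mechanisms is optimal, the first among NI mechanisms and the second among all mechanisms.

\begin{thm}\label{thm:main}
For every integer $m\geq2$ there is $\ep_m>0$ such that, for all $K\geq2$, $\al\in(0,1]$ and $\ep\in(0,\ep_m]$,
\begin{align}
n_{\NI}(H_m,\ep)&\asymp\frac1{\al^2}\left(\frac{K^{2-1/m}}{\ep^{2/m}}+\frac{K^{2-2/m}}{\ep^2}\right),\label{eq:mainNI}\\
n_{\Mcal}(H_m,\ep)&\asymp\frac1{\al^2}\left(\frac{K^{2-1/(m-1)}}{\ep^{2/(m-1)}}+\frac{K^{2-2/m}}{\ep^2}\right),\qquad\Mcal\in\{\PC,\SI,\FI\}.\label{eq:mainFI}
\end{align}
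The constants depend only on $m$.
\end{thm}

The term common to both rates comes from a single heavy symbol. The other terms come from nearly uniform distributions. For $\theta\in\R^K$ with average $\bar\theta$, put
\[
p(\theta)_k=(1+\theta_k-\bar\theta)/K .
\]
Let $\bar P_\mu$ be the law of the transcript when $\theta\sim\mu^{\otimes K}$ and the data are drawn from $p(\theta)$. If $p(\theta)$ has a negative entry, the uniform distribution is used instead.

\begin{thm}\label{thm:mix}
Let $m\geq2$, $c_0>0$, and let $J\subset(-1,\infty)$ be a compact interval of positive length. Let $\mu_0,\mu_1$ be centered probability measures on $J$, both at least $c_0$ times the Lebesgue measure on $J$, with the same moments of orders $1,\ldots,m-1$. Put $\delta=\TV(\mu_0,\mu_1)$. Then, for every $\al$-LDP FI mechanism with $1\leq N\leq K^2$,
\[
\TV(\bar P_{\mu_0},\bar P_{\mu_1})\leq C\big(\delta\sqrt K\,\eta^{m-1}+K\eta^{2m+1}\big),
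\]
where $C$ depends only on $m$, $J$ and $c_0$.
\end{thm}

For independent Gaussian observations of the coordinates, the leading term would be $\delta\sqrt K\eta^m$. Theorem~\ref{thm:mix} says that arbitrary interaction gains at most one power of $\eta$, and Theorem~\ref{thm:up} shows that this gain does occur. Replacing one coordinate at a time gives only the bound $K\eta^m$, which misses the exponent in \eqref{eq:mainFI} for every $m\geq3$.

\subsection{General symmetric functionals}

Fix $\Lambda>1$. Let $\Vcal_\Lambda$ be the set of probability measures on $[0,\Lambda]$ with mean one, which is compact for the weak topology. In the model $\Pcal_K(\Lambda)=\{p\in\Pcal_K:\max_kp_k\leq\Lambda/K\}$, a distribution is determined up to relabeling by its profile
\[
\nu_p=\frac1K\sum_{k=1}^K\delta_{Kp_k}\in\Vcal_\Lambda .
\]
The $j$-th moment of $\nu_p$ is $K^{j-1}F_j(p)$. We estimate $\Phi(\nu_p)$ for a continuous $\Phi:\Vcal_\Lambda\to\R$. Examples are the Shannon and R\'enyi entropies (minus $\log K$) and the total variation or Hellinger distance to the uniform distribution. Define
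\[
\Delta_j=\tfrac12\max\big\{\Phi(\nu)-\Phi(\nu'):\ \nu,\nu'\in\Vcal_\Lambda\text{ have the same first $j$ moments}\big\}.
\]
By compactness, $\Delta_j$ decreases to $0$.

\begin{thm}\label{thm:stair}
Let $m\geq2$ and $\ep>0$. In the model $\Pcal_K(\Lambda)$ the following bounds hold for $K$ large enough, with constants depending only on $\Phi,\Lambda,m,\ep$.\\
\textup{1)} If $\ep>\Delta_m$, then
\[
n_{\PC}(\Phi,\ep)\lesssim K^{2-1/(m-1)}/\al^2,\qquad n_{\NI}(\Phi,\ep)\lesssim K^{2-1/m}/\al^2 .
\]
\textup{2)} If $\ep<\Delta_{m-1}$, then
\[
n_{\FI}(\Phi,\ep)\gtrsim K^{2-1/(m-1)}/\al^2,\qquad n_{\NI}(\Phi,\ep)\gtrsim K^{2-1/m}/(\al^2\log K).
\]
\end{thm}

In particular, let $n\al^2\asymp K^\beta$ with $2-\frac1{m-1}<\beta<2-\frac1m$. Then the best attainable accuracy converges to $\Delta_m$ in the classes PC, SI and FI, and to $\Delta_{m-1}$ in the class NI.

Theorem~\ref{thm:stair} also shows that only integer orders escape a nearly quadratic cost.

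\begin{cor}\label{cor}
Let $\ga>1$ be a non-integer and let $\ep>0$ be fixed. For each of the four classes, $n_\Mcal(H_\ga,\ep)=K^{2-o(1)}/\al^2$ as $K\to\infty$.
\end{cor}

\subsection{Discussion}

For integer R\'enyi entropies and for the functionals of Theorem~\ref{thm:stair}, the role of interaction is now explicit. A shared seed gives access to one more power sum, and further communication changes only constants.

Some questions remain open. The NI lower bound of Theorem~\ref{thm:stair} loses a logarithm, which we remove only for R\'enyi entropies. Corollary~\ref{cor} identifies only the exponent of $K$. We have also not treated large $\al$, where the rates must eventually meet the non-private ones.

\bigskip
\begin{center}{\Large\textbf{Supplementary Material}}\end{center}
\appendix

\section{Proofs of upper bounds}

\noindent\textbf{Proof of Theorem~\ref{thm:up}.} Let $\kappa=e^{H_m(p)}\leq K$, so that $F_m=\kappa^{1-m}$. For every integer $a\geq1$,
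\begin{equation}\label{eq:F2a}
F_{2a}\leq\kappa^{\max(1,2a/m)-2a}.
\end{equation}
This follows from $H_{2a}\geq H_m$ if $2a\leq m$, and from $F_{2a}\leq F_m^{2a/m}$ otherwise.

\textit{$1^\circ$. Noise.} Condition on $(h,\omega)$ and let $y_b=\sum_{k:h(k)=b}\omega_kp_k$. The vectors $\xi^{(s)}=\hat z^{(s)}-y$ are independent and centered, and $\Sigma=\E\,\xi^{(s)}\xi^{(s)*}$ satisfies $\|\Sigma\|\leq37m/N$. Expand $\sum_b\prod_s(y_b+\xi_b^{(s)})$ according to the set of factors equal to $\xi$. Different sets give orthogonal terms. A set of size $j$ gives a term with second moment $\sum_{b,b'}y_b^{m-j}\bar y_{b'}^{m-j}\Sigma_{bb'}^j$. Since $\|\Sigma^{\circ j}\|\leq\|\Sigma\|^j$,
\begin{equation}\label{eq:noise}
\E\Big[\Big|\sum_b\prod_s\hat z_b^{(s)}-\sum_by_b^m\Big|^2\,\Big|\,h,\omega\Big]\lesssim\sum_{j=1}^mN^{-j}\sum_b|y_b|^{2(m-j)} .
\end{equation}

\textit{$2^\circ$. The mechanism $Q^{(\NI)}$.} Here $y=p$. By \eqref{eq:F2a}, the $j$-th term of \eqref{eq:noise} divided by $F_m^2$ is at most
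\[
K^{-1}(K^2/N)^j+(K^{2-2/m}/N)^j .
\]
This also holds for $j=m$, where the sum over $b$ equals $K$. The first expression is largest at $j=1$ or $j=m$, and the second at $j=1$. As $K\leq K^{2-2/m}$, the claim follows.

\textit{$3^\circ$. The mechanism $Q^{(\PC)}$.} For a tuple $\mathbf k$ of symbols, let $p_{\mathbf k}$ and $\omega_{\mathbf k}$ be the corresponding products, and let $r(\mathbf k)$ be the number of distinct entries. If $\mathbf k,\mathbf l$ have all multiplicities below $m$, then $\E\,\omega_{\mathbf k}\bar\omega_{\mathbf l}$ is $1$ when they are rearrangements of each other and $0$ otherwise. The constant $m$-tuples contribute exactly $F_m$ to $\sum_by_b^m$. Hence, for $1\leq s<m$,
\[
\E\Big|\sum_by_b^m-F_m\Big|^2\leq m!\!\sum_{\mathbf k\in[K]^m:\,r(\mathbf k)\geq2}\!p_{\mathbf k}^2B^{1-r(\mathbf k)},\qquad
\E\sum_b|y_b|^{2s}\leq s!\sum_{\mathbf k\in[K]^s}p_{\mathbf k}^2B^{1-r(\mathbf k)} .
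\]
For positive integers $a_1,\ldots,a_r$, put $T(a)=B^{1-r}\prod_l\kappa^{\max(1,2a_l/m)-2a_l}$. By \eqref{eq:F2a}, the tuples with multiplicities $a$ contribute $O(T(a))$ to these sums.

Since $N\geq K$, we have $1/N\leq2/(B\kappa)$. Thus, up to a constant, the factor $N^{-j}$ in \eqref{eq:noise} appends $j$ parts equal to $1$ to $a$. It follows that $\E(\hat F_m-F_m)^2\lesssim\max T(a)$, where $a_1+\cdots+a_r=m$ and $2\leq r\leq m$. At most one part exceeds $m/2$, and no part exceeds $m-r+1$. Therefore
\[
T(a)/F_m^2\leq K^{-1}(K/B)^{r-1}+(K^{1-2/m}/B)^{r-1}.
\]
Using $B\geq N/K$ and maximizing over $r$ as in $2^\circ$ completes the proof. \hfill$\square$

\medskip
A relative error $\ep/2$ on $F_m$ gives an additive error at most $\ep$ on $H_m$. Chebyshev's inequality thus yields the upper bounds of Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:stair}, part 1).} By compactness there is $\rho>0$ such that $|\Phi(\nu)-\Phi(\nu')|\leq2\ep$ whenever the first $m$ moments of $\nu$ and $\nu'$ differ by at most $2\rho$. Apply Theorem~\ref{thm:up} to disjoint groups of users, for the orders $2,\ldots,m$. With the stated number of users, all these moments of $\nu_p$ are estimated within $\rho$ with probability at least $2/3$. Output the midpoint of the range of $\Phi$ over the measures whose moments lie within $\rho$ of the estimates. \hfill$\square$

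\section{Main lemmas for lower bounds}

\subsection{The likelihood of a fully interactive mechanism}

Fix an FI mechanism. Let $P_0$ be the law of $z$ for uniform $p$. With $r_{ik}=q_i(z,k)\big/\big(\frac1K\sum_lq_i(z,l)\big)\in[e^{-\al},e^\al]$, define
\[
\psi_{ik}=\frac{r_{ik}-1}K,\qquad \ell_i(\theta)=1+\langle\psi_i,\theta\rangle,\qquad L(\theta)=\prod_{i=1}^n\ell_i(\theta).
\]
Then $|\psi_{ik}|\leq2\al/K$. By \eqref{eq:FI}, if the $x_i$ are independent with laws $p(\theta^{(i)})$, the transcript has density $\prod_i\ell_i(\theta^{(i)})$ with respect to $P_0$. Hence
\begin{equation}\label{eq:mass}
\E_0\prod_i\ell_i(\theta^{(i)})=1 .
\end{equation}
This is a polynomial identity, so it holds for all $\theta^{(1)},\ldots,\theta^{(n)}\in\R^K$. Set
\[
D(\theta)=|\bar\theta|+\frac1K\sum_k(1+\theta_k)_-,\qquad\Omega=\{\theta:D(\theta)<1/20\}.
\]
The function $D$ is $(2/K)$-Lipschitz for the $\ell_1$ norm. From $\ell_i(\theta)=\frac1K\sum_k(1+\theta_k)r_{ik}-\bar\theta$ we get
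\[
1/8\leq\ell_i(\theta)\leq3\qquad\text{for }\theta\in\Omega .
\]
So $P_\theta=L(\theta)P_0$ is a probability measure for every $\theta\in\Omega$, even if $p(\theta)$ has negative entries. For a test $\varphi(z)\in[0,1]$, we write
\[
u(\theta)=\one_\Omega(\theta)\,\E_\theta\varphi .
\]

\begin{lem}\label{lem:deriv}
For $\theta\in\Omega$, $v\in\R^K$ and $t\in\mathbb C$,
\[
\E_\theta\big|L(\theta+tv)/L(\theta)\big|^2\leq\exp\big(256\,\eta^2|t|^2\|v\|_1^2\big).
\]
Consequently, $|\partial_k^ju|\leq C_j\eta^j$ on $\Omega$ for all $j$ and $k$.
\end{lem}

\noindent\textbf{Proof.} The ratio equals $\prod_i(1+t\xi_i)$, where $\xi_i=\langle\psi_i,v\rangle/\ell_i(\theta)$ and $|\xi_i|\leq b:=16\al\|v\|_1/K$. By \eqref{eq:mass}, $\E_\theta\prod_{i\in I}\xi_i=0$ for every nonempty set $I$. Since $|1+t\xi_i|^2\leq1+|t|^2b^2+2\,\mathrm{Re}(t)\,\xi_i$, the expectation is at most $(1+|t|^2b^2)^n$. For the derivatives, apply Cauchy's estimate on the circle $|t|=1/\eta$ to the polynomial $t\mapsto\E_0[\varphi L(\theta+te_k)]$. \hfill$\square$

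\subsection{Gaussian likelihood by side information}

The next lemma adds a Poisson process whose normalizing constant cancels $L(\theta)$.

\begin{lem}\label{lem:gauss}
There is an experiment $Y=(z,W)$, indexed by $\theta\in\Omega$, in which $z$ has law $P_\theta$ and the likelihood ratio with respect to $\theta=0$ is
\[
\exp\big(\langle\mathsf h,\theta\rangle-\tfrac12\theta^\top G\theta\big).
\]
Here the vector $\mathsf h$ and the positive semidefinite matrix $G$ are functions of $Y$. Moreover, $\E_\theta\max_kG_{kk}^j\leq C_j\eta^{2j}$ for all integers $j\geq1$ and all $\theta\in\Omega$.
\end{lem}

\noindent\textbf{Proof.} Extend the logarithm from $[1/8,3]$ to a $C^\infty$ function of period $2\pi$. Its Fourier series gives
\[
\log x=a_0+\sum_{d\geq1}a_d\cos(dx+\phi_d),\qquad x\in[1/8,3],
\]
with $a_d\geq0$ for $d\geq1$ and $\sum_da_dd^j<\infty$ for every $j$. On $\{1,2,\ldots\}\times\R$, consider the nonnegative intensity
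\[
\lambda_x(d,y)=\sqrt e\,a_d\big(1+\cos(dy+\phi_d)\big)\frac d{\sqrt{2\pi}}\,e^{-d^2(y-x)^2/2}.
\]
Its integral over $y$ is $\sqrt e\,a_d+a_d\cos(dx+\phi_d)\leq3a_d$. Its total mass is therefore a constant plus $\log x$. Hence the Poisson process with intensity $\lambda_x$ has, with respect to the one with intensity $\lambda_1$, the density
\[
\frac1x\prod_{\text{points }(d,y)}\exp\Big(d^2(y-1)(x-1)-\frac{d^2}2(x-1)^2\Big).
\]

Given $\theta$ and $z$, let $W=(W_1,\ldots,W_n)$ be independent Poisson processes with intensities $\lambda_{\ell_i(\theta)}$. In the joint likelihood, the factors $1/\ell_i(\theta)$ cancel $L(\theta)$. Since $\ell_i(\theta)-1=\langle\psi_i,\theta\rangle$, what remains has the announced form, with
\[
G=\sum_iT_i\,\psi_i\psi_i^\top,\qquad T_i=\sum_{(d,y)\in W_i}d^2 .
\]
Given $z$, the $j$-th cumulant of $T_i$ lies in $[0,\,3\sum_da_dd^{2j}]$. So each moment of $T_i$ is bounded by a constant. Finally $\max_kG_{kk}\leq4\al^2K^{-2}\sum_iT_i$, and Minkowski's inequality concludes. \hfill$\square$

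\subsection{The loss of one moment}

Let $\mathsf n$ be the standard Gaussian law on $\R^K$, and let $\He_j$ be the Hermite polynomials, defined by $\sum_j\He_j(x)t^j/j!=e^{tx-t^2/2}$. We shall use Schur's inequality: for positive semidefinite $A$ and $j\geq1$,
\begin{equation}\label{eq:schur}
A^{\circ j}\succeq0,\qquad\|A^{\circ j}\|\leq\|A\|\,(\max_kA_{kk})^{j-1}.
\end{equation}
A quantity is called \emph{negligible} if it is $O(e^{-cK})$. When $N\geq1$ we have $\eta\geq1/K$, so a negligible quantity is $O(\eta^j)$ for each fixed $j$.

\begin{lem}\label{lem:key}
Let $m\geq2$, $0<s\leq1/400$, $1\leq N\leq K^2$, and $v(\theta)=\int u(\theta+s\zeta)\,\mathsf n(d\zeta)$. If $\theta\in[-1,\infty)^K$ and $|\bar\theta|\leq1/100$, then
\[
\sum_{k=1}^K\big(\partial_k^mv(\theta)\big)^2\leq C_{m,s}\,\eta^{2(m-1)} .
\]
\end{lem}

\noindent\textbf{Proof.} Fix a unit vector $w$ and let $S(\zeta)=\sum_kw_k\He_m(\zeta_k)$. Gaussian integration by parts gives
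\[
s^m\sum_kw_k\partial_k^mv(\theta)=\int u(\theta+s\zeta)S(\zeta)\,\mathsf n(d\zeta).
\]
We must show that this integral is $O(\eta^{m-1})$.

\textit{$1^\circ$. The posterior.} Let $\Bcal$ and $\Bcal'$ be the closed centered balls of radii $3\sqrt K$ and $2\sqrt K$. Their complements have negligible $\mathsf n$-measure. For $\zeta\in\Bcal$ we have $D(\theta+s\zeta)\leq1/100+6s\leq1/40$.

Draw $\zeta$ from $\mathsf n(\cdot\,|\,\Bcal)$, and then $Y$ from the experiment of Lemma~\ref{lem:gauss} with parameter $\theta+s\zeta$. Below, $\E$ refers to this joint law. The posterior law of $\zeta$ is $\pi(\cdot\,|\,\Bcal)$, where
\[
\pi=\mathcal N(a,I-A),\qquad I-A=(I+s^2G)^{-1},
\]
and the mean $a$ is a function of $Y$. We have $0\preceq A\preceq I$ and $A\preceq s^2G$. Thus $\tau=\max_kA_{kk}$ satisfies $\tau\leq1$ and $\E\tau^j\leq C_j\eta^{2j}$. Since $\varphi\in[0,1]$ is a function of $Y$, the integral to be bounded is at most $\E|\pi(S\,|\,\Bcal)|$ in absolute value, up to a negligible term.

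\textit{$2^\circ$. Removing the truncation.} Let $\Gcal=\{\pi(\Bcal'\,|\,\Bcal)\geq1/2\}$. By Markov's inequality, $\Gcal^c$ has negligible probability. Write $\pi(\Bcal')=\Phi_0(t)$, where $\Phi_0$ is the standard normal distribution function. As $\pi$ is a $1$-Lipschitz image of $\mathsf n$, the Gaussian isoperimetric inequality \cite{Bor} gives $\pi(\Bcal)\geq\Phi_0(t+\sqrt K)$.

On $\Gcal$ this implies $\Phi_0(t+1)\leq2\Phi_0(t)$. The ratio $\Phi_0(t+1)/\Phi_0(t)$ is decreasing and exceeds $2$ at $t=-1$, so $t\geq-1$. Hence, on $\Gcal$, the number $\pi(\Bcal^c)$ is negligible and at most $1/2$. The latter forces $a\in\Bcal$.

Let $f$ be a monomial of degree at most $2m$. On $\Gcal$, both $\sup_\Bcal|f|$ and $\pi(f^2)$ are bounded by a power of $K$. By the Cauchy--Schwarz inequality, $\pi(f)-\pi(f\,|\,\Bcal)$ is negligible on $\Gcal$. Since $\E\,\pi(f\,|\,\Bcal)=\mathsf n(f\,|\,\Bcal)$, we obtain
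\begin{equation}\label{eq:mart}
\E[\one_\Gcal\,\pi(f)]=\mathsf n(f)+O(e^{-cK}).
\end{equation}
For the same reasons, it now suffices to prove $\E[\one_\Gcal\,\pi(S)^2]\lesssim\eta^{2(m-1)}$.

\textit{$3^\circ$. One coordinate.} Put $b_{k,j}=\pi(\He_j(\zeta_k))$. Then
\[
\sum_jb_{k,j}\,t^j/j!=e^{ta_k-t^2A_{kk}/2}.
\]
Hence $b_{k,j}^2\lesssim(a_k^2+\tau)^j$ and, by Young's inequality, $b_{k,2m}\geq\frac12a_k^{2m}-C\tau^m$. By \eqref{eq:mart}, $\E[\one_\Gcal b_{k,2m}]$ is negligible, so $\E[\one_\Gcal a_k^{2m}]\lesssim\eta^{2m}$. H\"older's inequality then gives
\begin{equation}\label{eq:ak}
\E\big[\one_\Gcal(a_k^2+\tau)^j\big]\lesssim\eta^{2j},\qquad j\leq m .
\end{equation}

\textit{$4^\circ$. Two coordinates.} For $k\neq l$, the joint generating function of $\He_i(\zeta_k)\He_j(\zeta_l)$ under $\pi$ is the product of the two marginal ones and of $e^{-tt'A_{kl}}$. Therefore
\[
\pi\big(\He_m(\zeta_k)\He_m(\zeta_l)\big)=b_{k,m}b_{l,m}+\sum_{j=1}^mj!\binom mj^2(-A_{kl})^j\,b_{k,m-j}\,b_{l,m-j}.
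\]
Multiply by $w_kw_l$ and sum over $k\neq l$. By \eqref{eq:schur}, the off-diagonal part of $A^{\circ j}$ has operator norm at most $\tau^{j-1}$. Since $\pi(S)=\sum_kw_kb_{k,m}$, we get
\[
\pi(S)^2\leq\sum_{k\neq l}w_kw_l\,\pi\big(\He_m(\zeta_k)\He_m(\zeta_l)\big)+C\sum_kw_k^2\Big(b_{k,m}^2+\sum_{j=1}^m\tau^{j-1}b_{k,m-j}^2\Big).
\]
Take expectations on $\Gcal$. The first sum becomes negligible by \eqref{eq:mart}, because $\He_m(\zeta_k)\He_m(\zeta_l)$ is centered under $\mathsf n$. The last bracket is at most $C(a_k^2+\tau)^m+C(a_k^2+\tau)^{m-1}$. By \eqref{eq:ak} and $\eta\leq1$, its expectation on $\Gcal$ is $O(\eta^{2(m-1)})$. \hfill$\square$

\subsection{Non-interactive mechanisms}

For an NI mechanism, $\psi_i$ is a function of $z_i$ alone. Define the deterministic matrix $\Gamma=\sum_i\E_0\psi_i\psi_i^\top$. It satisfies $\Gamma_{kk}\leq4\eta^2$.

\begin{lem}\label{lem:NI}
For an NI mechanism, $\theta\in\Omega$, $j\geq1$ and any tensor $T\in(\R^K)^{\otimes j}$,
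\[
\langle T,\nabla^ju(\theta)\rangle^2\leq8^jj!\,\langle T,\Gamma^{\otimes j}T\rangle .
\]
In particular, every partial derivative of $u$ of order $j$ is $O(\eta^j)$ on $\Omega$.
\end{lem}

\noindent\textbf{Proof.} Under $P_\theta$, the vectors $\xi_i=\psi_i/\ell_i(\theta)$ are independent and centered, with covariances $\Sigma_i\preceq8\,\E_0\psi_i\psi_i^\top$. We have $\langle T,\nabla^ju(\theta)\rangle=\E_\theta[\varphi X]$, where $X$ is the sum of $\langle T,\xi_{i_1}\otimes\cdots\otimes\xi_{i_j}\rangle$ over all tuples of distinct indices. Terms with different index sets are orthogonal, and each set has $j!$ orderings. Hence
\[
\E_\theta X^2\leq j!\sum_{i_1,\ldots,i_j}\big\langle T,(\Sigma_{i_1}\otimes\cdots\otimes\Sigma_{i_j})T\big\rangle\leq j!\,\langle T,(8\Gamma)^{\otimes j}T\rangle .
\]
The Cauchy--Schwarz inequality concludes. \hfill$\square$

\section{Proofs of lower bounds}

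We use two standard facts.

\textit{Two fuzzy hypotheses.} Consider two priors. Suppose that, with probability at least $0.95$ under each, $p$ lies in the model, and the functional is below $a-\ep$ under one prior and above $a+\ep$ under the other. If an estimator has accuracy $\ep$ with probability $2/3$, comparing it with $a$ gives a test $\varphi$ whose expectations under the two priors differ by at least $1/5$.

\textit{Taylor's formula.} Let $\rho_0,\rho_1$ be probability measures on $J$ with the same first $m-1$ moments, both at least $c$ times the Lebesgue measure. Put $\rho_t=(1-t)\rho_0+t\rho_1$. For $f\in C^m(J)$ and $t\in[0,1]$,
\begin{equation}\label{eq:peano}
\int f\,d(\rho_1-\rho_0)=\int f^{(m)}w_t\,d\rho_t,\qquad\text{with }\ |w_t|\leq C\,\TV(\rho_0,\rho_1).
\end{equation}
Indeed, the left side equals $\int_Jf^{(m)}(x)k(x)\,dx$, where $k(x)=\int\frac{(y-x)_+^{m-1}}{(m-1)!}(\rho_1-\rho_0)(dy)$. Take for $w_t$ the density of $k(x)\,dx$ with respect to $\rho_t$.

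\subsection{Privatized mixtures (proof of Theorem \ref{thm:mix})}

By Hoeffding's inequality, $\theta\in\Omega$ and $p(\theta)\in\Pcal_K$ outside an event of negligible probability. So it suffices to bound $|\int u\,d\mu_1^{\otimes K}-\int u\,d\mu_0^{\otimes K}|$ for every test $\varphi$. Let $M=2m$.

\textit{$1^\circ$. Extracting a Gaussian component.} On polynomials of degree at most $M$, let $\mathcal D=e^{-s^2\partial^2/2}$. This is the inverse of convolution with $\mathcal N(0,s^2)$. For $j=0,1$, let $g_j$ be the polynomial of degree at most $M$ such that
\[
\int_Jfg_j\,dx=\int(\mathcal Df-f)\,d\mu_j
\]
for all such polynomials $f$. Then $\sup_J|g_j|\leq Cs^2$ and $\sup_J|g_1-g_0|\leq C\delta$. Fix $s\leq1/400$ with $Cs^2\leq c_0/2$, and put $\rho_j=\mu_j+g_j\one_J\,dx$.

We have $\int f\,d\rho_j=\int\mathcal Df\,d\mu_j$. So $\rho_0,\rho_1$ are centered probability measures with the same first $m-1$ moments. They are at least $c_0/2$ times the Lebesgue measure on $J$, and $\TV(\rho_0,\rho_1)\leq C\delta$. Moreover, $\mu_j'=\rho_j*\mathcal N(0,s^2)$ has the same first $M$ moments as $\mu_j$.

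\textit{$2^\circ$. From $\mu_j$ to $\mu_j'$.} Following Lindeberg's method, change the law of one coordinate at a time. Let $\theta'$ be the current vector with its $k$-th coordinate set to $0$. It is the sum of a vector of $J^K$ with independent centered entries and of $s$ times a standard Gaussian vector on some of the coordinates. So $D(\theta')\leq1/40$ outside an event of negligible probability. In that case, $\theta'+te_k\in\Omega$ for $|t|\leq K/100$.

Let $\mathcal T$ be the Taylor polynomial of degree $M$ of $t\mapsto u(\theta'+te_k)$ at $0$. By Lemma~\ref{lem:deriv},
\[
|u(\theta'+te_k)-\mathcal T(t)|\leq C(\eta|t|)^{M+1}
\]
for $|t|\leq K/100$. The bound also holds for larger $|t|$, since then $\eta|t|\geq1/100$, while $|u|\leq1$ and $|\mathcal T(t)|\leq C\sum_{i\leq M}(\eta|t|)^i$. As $\mathcal T$ has the same integral under $\mu_j$ and $\mu'_j$, each replacement costs $O(\eta^{M+1})$. Therefore, with $v$ as in Lemma~\ref{lem:key},
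\[
\Big|\int u\,d\mu_j^{\otimes K}-\int v\,d\rho_j^{\otimes K}\Big|\leq CK\eta^{2m+1}.
\]

\textit{$3^\circ$. From $\rho_0$ to $\rho_1$.} By \eqref{eq:peano},
\[
\frac d{dt}\int v\,d\rho_t^{\otimes K}=\int\sum_kw_t(\theta_k)\,\partial_k^mv(\theta)\,\rho_t^{\otimes K}(d\theta),\qquad|w_t|\leq C\delta .
\]
On $\{|\bar\theta|\leq1/100\}$, the integrand is $O(\delta\sqrt K\eta^{m-1})$ by Lemma~\ref{lem:key} and the Cauchy--Schwarz inequality. The complement contributes a negligible term, because $|\partial_k^mv|\leq C$ everywhere. Integrating over $t\in[0,1]$ completes the proof. \hfill$\square$

\subsection{R\'enyi entropies (proof of Theorem \ref{thm:main})}

Assume that some PM and some estimator have accuracy $\ep$ with probability $2/3$ on $\Pcal_K$. We take $\ep_m$ small enough for all the steps below.

\medskip
\noindent\textbf{One heavy symbol.} Let $p^t$ be the mixture of the uniform law, with weight $1-t$, and of the point mass at $1$, with weight $t$. Put $t_*=\frac12K^{1/m-1}$. For $t\in[t_*,2t_*]$ we have $F_m(p^t)\lesssim t_*^m$ and
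\[
\frac d{dt}F_m(p^t)=m\Big(1-\frac1K\Big)\Big[\Big(\frac{1-t}K+t\Big)^{m-1}-\Big(\frac{1-t}K\Big)^{m-1}\Big]\geq t_*^{m-1}.
\]
So for a suitable $C$, the entropies of $p=p^{t_*}$ and $p'=p^{t_*(1+C\ep)}$ differ by more than $2\ep$. Apply Lemma~\ref{lem:deriv} with $\theta_k=Kp_k-1$, $v=K(p'-p)$ and $t=1$. The $\chi^2$-divergence between the two laws of $z$ is at most $\exp(256N\|p-p'\|_1^2)-1$. It must be bounded away from $0$, hence
\begin{equation}\label{eq:spike}
N\gtrsim K^{2-2/m}/\ep^2 .
\end{equation}
In particular $N\geq1$.

The ratio of the first term to the second is $(K\ep^{2m})^{(m-2)/(m(m-1))}$ in \eqref{eq:mainFI}, and $(K\ep^{2(m-1)})^{1/m}$ in \eqref{eq:mainNI}. By \eqref{eq:spike}, we may thus assume $K\ep^{2m}\geq C_1$ when proving \eqref{eq:mainFI}, and $K\ep^{2(m-1)}\geq C_1$ when proving \eqref{eq:mainNI}. Here $C_1$ is a large constant. In both cases $K\ep^2\geq C_1$.

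Let $\Psi(\theta)=\frac1K\sum_k(1+\theta_k)^m$. For $\theta\in[-\frac14,\frac14]^K$ we have $p(\theta)\in\Pcal_K$, and $K^{m-1}F_m(p(\theta))$ lies in $[1,2^m]$ and within $C|\bar\theta|$ of $\Psi(\theta)$. By Chebyshev's inequality, two priors on this cube are therefore valid fuzzy hypotheses as soon as
\begin{equation}\label{eq:sep}
\text{the two values of $\E\Psi$ differ by at least $C_2\ep$, and }\ \mathrm{Var}\,\Psi+\E\bar\theta^2\lesssim1/K\ \text{ under each prior}.
\end{equation}
The constant $C_2$ depends only on $m$.

\medskip
\noindent\textbf{Fully interactive mechanisms.} Let $\mu_0$ be uniform on $J=[-\frac14,\frac14]$. Let $\mu_1$ have density $2(1+\delta\,\mathrm{Le}_m(4x))$, where $\mathrm{Le}_m$ is the Legendre polynomial of degree $m$ and $\delta=C\ep\leq1/2$. The first $m-1$ moments agree, and the $m$-th moments differ by a positive constant times $\delta$. So \eqref{eq:sep} holds for $C$ large enough.

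Suppose that $\eta^{2(m-1)}\leq c/(K\ep^2)$ with $c\leq1$. Since $K\ep^2\geq K^{1-1/m}$, we have $\eta^{2m}\leq c/K$. Theorem~\ref{thm:mix} then gives $1/5\leq C(\sqrt c+c)$, which is false for small $c$. Hence
\[
N=K^2\eta^2\gtrsim K^2(K\ep^2)^{-1/(m-1)},
\]
and \eqref{eq:mainFI} is proved.

\medskip
\noindent\textbf{Non-interactive mechanisms.} Suppose that $\eta^{2m}\leq c/(K\ep^2)$ with $c\leq1$, so that $\eta\leq1$. We build priors adapted to the PM and reach a contradiction for small $c$. Put $r=1/50$ and $M=5m$.

\textit{$1^\circ$. A subspace with little information.} The positive semidefinite matrix $\eta^{-2}\Gamma+\eta^{-2(m-1)}\Gamma^{\circ(m-1)}$ has trace $O(K)$. Let $\Hcal$ be spanned by eigenvectors for its $d=\lceil K/2\rceil$ smallest eigenvalues, and let $\Pi$ be the orthogonal projection onto $\Hcal$. Then $\|\Pi\Gamma^{\circ a}\Pi\|\lesssim\eta^{2a}$ for $a\in\{1,m-1\}$.

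Let $a,b\in\{1,m-1\}$, and let $U$ be a matrix with $U=\Pi U\Pi$. The tensor $T=\sum_{k,l}U_{kl}\,e_k^{\otimes a}\otimes e_l^{\otimes b}$ satisfies
\[
\langle T,\Gamma^{\otimes(a+b)}T\rangle=\mathrm{tr}(U^\top\Gamma^{\circ a}U\Gamma^{\circ b})\lesssim\eta^{2(a+b)}\|U\|_F^2 .
\]
By Lemma~\ref{lem:NI} and duality,
\begin{equation}\label{eq:frob}
\big\|\Pi\,(\partial_k^a\partial_l^bu)_{k,l}\,\Pi\big\|_F\lesssim\eta^{a+b}\qquad\text{on }\Omega .
\end{equation}

\textit{$2^\circ$. A bounded vector in $\Hcal$.} Let $g$ be a standard Gaussian vector of $\Hcal$, conditioned to lie in $[-r,r]^K$. It is symmetric. As a Gaussian vector conditioned on a convex set, it satisfies the Poincar\'e inequality \cite{BL}
\[
\mathrm{Var}f(g)\leq\E|\Pi\nabla f(g)|^2 .
\]
We claim that $\E|g|^2\gtrsim K$. \v{S}id\'ak's inequality \cite{Sid} says that the probability of a centered cube under a centered Gaussian law is at least the product of its marginal probabilities. The conditioning event thus has probability at least $\beta^K$, where $\beta=2\Phi_0(r)-1$. On the other hand, a standard Gaussian vector of $\Hcal$ has norm at most $\rho\sqrt d$ with probability at most $(\rho\sqrt e)^d$. Taking $\rho\sqrt e=\beta^2/2$ gives $\mathbb P(|g|\leq\rho\sqrt d)\leq1/2$, which proves the claim.

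\textit{$3^\circ$. Moving one moment.} For $m\geq3$, let $\sigma_0$ be uniform on $[-r,r]$. Let $\sigma_t$ be the measure on $[-r,r]$ whose density is the polynomial of degree at most $M$ determined by
\[
\int f\,d\sigma_t=\int e^{t\partial^{m-1}}f\,d\sigma_0\qquad\text{for all polynomials $f$ of degree at most $M$}.
\]
This density is polynomial in $t$. For $|t|\leq t_0$, a small constant, $\sigma_t$ is a centered probability measure. Subtracting from a smooth $f$ its Taylor polynomial of degree $M$, we get
\begin{equation}\label{eq:flow}
\frac d{dt}\int f\,d\sigma_t=\int f^{(m-1)}d\sigma_t+O\Big(\sup_{[-r,r]}|f^{(M+1)}|\Big).
\end{equation}
For $m=2$, let $\sigma_t$ be the point mass at $t$ and let $t_0=r$. Then \eqref{eq:flow} holds with no remainder.

\textit{$4^\circ$. The priors.} For $t\in[0,t_0]$, let $\theta=g+\xi$, where the $\xi_k$ are independent given $g$, with laws $\sigma_{tg_k}$. Then $\theta\in[-2r,2r]^K\subset\Omega$. By \eqref{eq:flow}, which has no remainder for $\Psi$,
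\[
\frac d{dt}\E\Psi(\theta)=\frac{m!}K\sum_k\E\big[g_k(1+g_k+\xi_k)\big]\geq\frac{m!}K\,\E|g|^2\gtrsim1 .
\]
Given $g$, the variances of $\Psi$ and $\bar\theta$ are $O(1/K)$. Their conditional means have the form $\frac1K\sum_kf(g_k)$ with $f'$ bounded, so these have variance $O(1/K)$ by the Poincar\'e inequality. Also $\E\bar\theta=0$. Hence the priors with $t=0$ and $t=C\ep\leq t_0$ satisfy \eqref{eq:sep}.

\textit{$5^\circ$. Comparing the mixtures.} For $m\geq3$, the assumption $K\ep^{2(m-1)}\geq1$ gives $K\ep^2\geq\sqrt K$. So $\eta^{4m}\leq1/K$ and
\[
K\eta^{M+1}\leq\eta^m .
\]
For $m=2$, all the remainders below vanish. Put $V_k(g)=\E[\partial_k^{m-1}u(g+\xi)\,|\,g]$, a smooth function on the cube. By \eqref{eq:flow} and Lemma~\ref{lem:NI},
\begin{align*}
\frac d{dt}\E u(\theta)&=\E\langle g,V(g)\rangle+O(K\eta^{M+1}),\\
\frac{\partial V_k}{\partial g_l}&=\E\big[\partial_k^{m-1}\partial_lu+t\,\partial_k^{m-1}\partial_l^{m-1}u\,\big|\,g\big]+O(\eta^{M+1}).
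\end{align*}
By \eqref{eq:frob}, the Jacobian matrix satisfies $\|\Pi(\nabla V)\Pi\|_F\lesssim\eta^m$. Since $g\in\Hcal$, $\E g=0$ and $|g|^2\leq K$, the Poincar\'e inequality gives
\[
|\E\langle g,V(g)\rangle|\leq\sqrt K\,\big(\E|\Pi(V-\E V)|^2\big)^{1/2}\lesssim\sqrt K\,\eta^m .
\]
Integrating over $t\in[0,C\ep]$, we obtain $1/5\leq C\ep\sqrt K\eta^m\leq C\sqrt c$, which is false for small $c$. Hence $N\gtrsim K^2(K\ep^2)^{-1/m}$, and \eqref{eq:mainNI} is proved. \hfill$\square$

\subsection{Symmetric functionals}

\noindent\textbf{Proof of Theorem~\ref{thm:stair}, part 2).} Choose $\nu_0,\nu_1\in\Vcal_\Lambda$ with the same first $m-1$ moments and $\Phi(\nu_1)-\Phi(\nu_0)>2\ep$. Contract both slightly toward $1$, so that they live on a compact interval $1+J\subset(0,\Lambda)$. Then mix both with a small multiple of the same law of mean one, with density bounded below on $1+J$. These operations preserve the equality of moments and, by continuity, the strict inequality.

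Let $\mu_j$ be $\nu_j$ shifted by $-1$. Under $\mu_j^{\otimes K}$, we have $p(\theta)\in\Pcal_K(\Lambda)$ with probability tending to one, and $\nu_{p(\theta)}\to\nu_j$ in probability. So these priors are valid fuzzy hypotheses for large $K$. Adding silent users if needed, we may assume $N\geq1$.

\textit{$1^\circ$. FI mechanisms.} If $\eta^2\leq cK^{-1/(m-1)}$ with $c\leq1$, the bound of Theorem~\ref{thm:mix} is $O(\sqrt c)$. This is a contradiction for small $c$.

\textit{$2^\circ$. NI mechanisms.} Let $\Pi$ now be the spectral projection of $\Gamma$ on the eigenvalues above $4\eta^2\log^2K$, and let $R=I-\Pi$. Then
\[
\Pi_{kk}\leq1/\log^2K,\qquad R\Gamma R\preceq\Gamma,\qquad\|R\Gamma R\|\leq4\eta^2\log^2K .
\]
Let $\theta\sim\mu_t^{\otimes K}$, with $\mu_t=(1-t)\mu_0+t\mu_1$. Since $\sum_l\Pi_{kl}^2=\Pi_{kk}$, Hoeffding's inequality gives $\mathbb P(\|\Pi\theta\|_\infty>\rho)=o(K^{-2})$ for each fixed $\rho>0$. So the priors $p(R\theta)$, for $t=0,1$, are again valid fuzzy hypotheses.

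Let $\mathcal E_k$ be the event that $D(R\theta)\leq1/40$ once $\theta_k$ is set to $0$. In the same way, $\mathbb P(\mathcal E_k^c)=o(K^{-2})$. As $\|Re_k\|_1\leq\sqrt K$, on $\mathcal E_k$ we have $R\theta\in\Omega$ for every value of $\theta_k\in J$, provided that $K$ is large. Applying \eqref{eq:peano} on these events gives
\[
\frac d{dt}\int u(R\theta)\,\mu_t^{\otimes K}(d\theta)=\E\langle T,\nabla^mu(R\theta)\rangle+o(1),\qquad T=\sum_kw_k(Re_k)^{\otimes m},
\]
where $w_k=\one_{\mathcal E_k}w_t(\theta_k)$ is bounded, and $T=0$ when $R\theta\notin\Omega$. By \eqref{eq:schur},
\[
\langle T,\Gamma^{\otimes m}T\rangle=w^\top(R\Gamma R)^{\circ m}w\lesssim K\eta^{2m}\log^2K .
\]
Lemma~\ref{lem:NI} now yields $1/5\leq C\sqrt K\eta^m\log K+o(1)$. Hence $N\gtrsim K^{2-1/m}(\log K)^{-2/m}$, which implies the claim. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor}.} \textit{$1^\circ$. Upper bound.} Let $\hat z$ be the real part of the average of all messages under $Q^{(\NI)}$. Standard moment bounds for sums of independent variables give $\E\|\hat z-p\|_\ga\lesssim K^{1/\ga}N^{-1/2}$, while $\|p\|_\ga\geq K^{1/\ga-1}$. So $\|\hat z\|_\ga$ estimates $\|p\|_\ga$ with relative error $O(K/\sqrt N)$, and $N=O(K^2)$ is enough.

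\textit{$2^\circ$. Lower bound.} Fix an integer $m>\ga$. For a large $\lambda$ and $0\leq j\leq m$, put
\[
y_j=\lambda^j,\qquad c_j=\Big(y_j\prod_{i\neq j}(y_j-y_i)\Big)^{-1}.
\]
By Lagrange interpolation, $\sum_jc_jy_j^l=0$ for $1\leq l\leq m$. As $\lambda\to\infty$,
\[
|c_j|\,y_j^\ga\sim\lambda^{-m(m+1)/2}\,\lambda^{j\ga-j(j+1)/2}.
\]
Because $\ga$ is not an integer, the term $j=\lfloor\ga\rfloor$ dominates all the others.

Multiply the positive and negative parts of $\sum_jc_j\delta_{y_j}$ by a common small factor, and complete them to probability measures by atoms at $0$. Dilate both so that their common mean is one. We obtain $\nu_0,\nu_1\in\Vcal_\Lambda$, for some $\Lambda$, with the same first $m$ moments. The ratio of their moments of order $\ga$ is as large as we wish.

The functional $\Phi(\nu)=\frac1{1-\ga}\log\int y^\ga\,\nu(dy)$ is continuous on $\Vcal_\Lambda$, and $\Phi(\nu_p)=H_\ga(p)-\log K$. For $\lambda$ large enough we thus have $\Delta_m>\ep$. Theorem~\ref{thm:stair}, applied with $m+1$, gives $n_\FI(H_\ga,\ep)\gtrsim K^{2-1/m}/\al^2$. Since $m$ is arbitrarily large, the proof is complete. \hfill$\square$

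\end{document}
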